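\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}

\newcommand{\dfn}{\textbf}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jC}{\mathfrak{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Brr}{Bar}

\begin{document}

\title{Classifying spaces of finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Fiedorowicz's conjecture that every simply connected finite
complex is homotopy equivalent to the classifying space of a finite
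monoid. The monoid can be chosen so that all of its elements are
idempotent, and such monoids realize no other homotopy types. The
construction can be phrased in terms of the necklaces of Dugger and Spivak. As a
further application, we characterize the classifying spaces of all
finite monoids in terms of finite categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A monoid $M$ is a category with one object, and so it has a classifying
space $BM$. McDuff \cite{McD} showed that every connected homotopy type
arises in this way, using infinite monoids. If $M$ is finite then
$\pi_1BM$ is finite, but $BM$ need not be aspherical. Fiedorowicz
\cite{F} exhibited a monoid with five elements whose classifying space
is a homotopy $2$-sphere, and he conjectured that every simply connected
finite complex can be obtained from a finite monoid. Steinberg
\cite{St2} has since computed the homology of completely simple
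semigroups. Sweeney \cite{Sw} has found many finite semigroups with
unexpected homology, and has shown that the homotopy types of finite
semigroups are closed under suspension. To our knowledge the conjecture
itself has remained open.

In this paper we prove the conjecture in a stronger form. The main step
is a procedure for attaching a cell to $BM$, along an arbitrary map, by
adding finitely many elements to $M$. The procedure can be phrased using the
necklaces which Dugger and Spivak \cite{DS} introduced in order to compute
mapping spaces in quasi-categories.

\subsection{Homotopy types via finite monoids}
A \dfn{band} will mean a monoid in which $m^2=m$ for every element $m$.
Fiedorowicz's five-element monoid is an example.

\begin{thm}\label{th:band}
Let $X$ be a CW complex.
\begin{enumerate}
\item[(a)] $X$ is homotopy equivalent to the classifying space of a
finite band if and only if it is homotopy equivalent to a simply
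connected finite complex.
\item[(b)] If $X$ is a finite complex, then it is homotopy equivalent
to the classifying space of a finite monoid if and only if it is simply
connected.
\end{enumerate}
\end{thm}

The two ``only if'' statements follow quickly from theorems of Nico and
Miller. The existence statements are consequences of the next result.

\begin{thm}\label{th:cone}
Let $M$ be a finite monoid, let $W$ be a connected finite complex, and
let $f\colon W\to BM$ be any map. Then there is a finite monoid $M'$ with
$BM'\simeq\Cone(f)$. If $M$ is a band, then $M'$ can be taken to be a
band.
\end{thm}

Classifying spaces of finite monoids are often infinite-dimensional. Our
last theorem reduces the description of all of them to finite categories,
which are much easier to construct.

\begin{thm}\label{th:cat}
A CW complex is homotopy equivalent to the classifying space of a finite
monoid if and only if it is homotopy equivalent to $B\cC$, where $\cC$ is
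a connected finite category having an object $x$ for which
$\Aut(x)\to\pi_1(B\cC,x)$ is surjective. In particular, finite monoids
and finite categories realize the same simply connected homotopy types.
\end{thm}

A necklace is a string of simplices joined end to end. Two ideas
in \cite{DS} have counterparts here. The first is that the necklaces in a simplex are the faces
of a cube, and that mapping spaces are assembled from these faces. The
faces of a cube can be multiplied, so these necklaces form a band $Q$, and
a mapping space becomes a finite set with an action of $Q$. Similarly, we
encode the map $f$ as a finite set with an action of $Q\times M$. The
second idea is that stringing contractible objects together gives another
contractible object, which by Quillen's Theorem~A can be added to an
indexing category at no cost. In a similar way, we replace all the objects of a
category by a single necklace. What we need about necklaces is proved
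below.

Some other ingredients also have precedents. The product on $Q$ is the
face product of a hyperplane arrangement \cite{BHR}, and the relation
between right ideals in such bands and their order complexes is central
to \cite{MSS}. The construction in Section~\ref{se:coning} is a variant of
the ideal extensions of semigroup theory and of the gluing of categories
in \cite{Sh}. The different problem of realizing homotopy types by
\emph{actions} of one fixed monoid is studied in \cite{CC}.

\subsection{Notation and terminology}
A category is finite if it has finitely many morphisms. We write
composition from right to left, so that presheaves on a monoid $M$ are
right $M$-sets. Presheaves are set-valued unless we say otherwise, and
$h_x$ is the presheaf represented by $x$. A functor is called a weak
equivalence if it induces a homotopy equivalence of classifying spaces.
All mapping cones are unreduced.

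\section{Background on classifying spaces}

This section collects the standard facts that will be used later.

\subsection{Homotopy orbits}
Let $F$ be a presheaf on a small category $\cC$. Its category of elements
$\el F$ has an arrow $\xi g\to\xi$ for each $\xi\in F(y)$ and each
$g\colon x\to y$. We put $F_{h\cC}=B(\el F)$. This space maps to $B\cC$,
and it is the homotopy colimit of $F$. We use the same notation for
homotopy colimits of simplicial presheaves.

The functor $F\mapsto F_{h\cC}$ takes a pushout along a monomorphism to a
homotopy pushout. We call $F$ \dfn{contractible} if $F_{h\cC}$ is
contractible. Representable presheaves are contractible, and therefore so
are their retracts. For example, if $e$ is an idempotent in a monoid $M$
then $eM$ is a contractible $M$-set.

Quillen's Theorem~A \cite{Q} says that a functor $u$ is a weak equivalence
if all the comma categories $(u\downarrow d)$ are contractible. The
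following is a special case.

\begin{lemma}\label{le:full}
Let $\cC$ be a full subcategory of $\cD$. If the presheaf $\cD(-,d)$ on
$\cC$ is contractible for every object $d$ of $\cD$, then $\cC\to\cD$ is a
weak equivalence. This holds, in particular, if each $d$ is a retract of an
object of $\cC$.
\end{lemma}

\subsection{Bar constructions}\label{ss:bar}
For a presheaf $F$ and a covariant functor $A$ on $\cC$, let $\Brr(F,A)$
be the simplicial set whose $n$-simplices are
\[
\coprod_{x_0,\dots,x_n}F(x_n)\times\cC(x_{n-1},x_n)\times\cdots\times
\cC(x_0,x_1)\times A(x_0).
\]
This construction preserves disjoint unions in $A$. The augmentation
$\Brr(F,\cC(z,-))\to F(z)$ is a weak equivalence. Passing to retracts gives
$\Brr(F,\cC(v,-)e)\simeq F(v)e$ for any idempotent $e\colon v\to v$.

If $\cC$ is a subcategory of $\cC'$, define a simplicial presheaf on
$\cC'$ by
\[ LF(z)=\Brr(F,\cC'(z,-)|_{\cC}). \]
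This is the homotopy left Kan extension of $F$. There is a natural weak
equivalence $(LF)_{h\cC'}\to F_{h\cC}$, which is compatible up to homotopy
with the maps to $B\cC'$.

\subsection{Facts about monoids}\label{ss:tw}
The twisted arrow category $\Tw M$ has the elements of $M$ as objects. An
arrow $m'\to m$ is a pair $(g,n)$ with $m'=gmn$. The two projections
\[ M^{\op}\longleftarrow\Tw M\longrightarrow M, \]
which send $(g,n)$ to $g$ and to $n$, are weak equivalences \cite[\S1]{Q}.

\begin{lemma}\label{le:group}
A finite monoid $M$ contains an idempotent $e$ such that $H=eMe$ is a
group. If $\cC$ is the two-object category obtained from $M$ by splitting
$e$, then $M\to\cC$ is a weak equivalence, the new object has automorphism
group $H$, and $H\to\pi_1B\cC$ is surjective.
\end{lemma}

\begin{proof}
Choose $e$ so that $eMe$ is as small as possible. Then the finite monoid
$eMe$ has no idempotent other than its identity, so it is a group. The weak
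equivalence comes from Lemma~\ref{le:full}. Finally, $\pi_1BM$ is generated
by the elements $m$ of $M$, and $m$ has the same class as $eme$ because
idempotents have trivial class.
\end{proof}

\section{Necklaces}

In this section we make the necklaces in a simplex into a band, and show
that its right ideals realize all finite complexes. We then consider
necklaces whose beads are objects of a category.

\medskip

Following \cite{DS}, a \dfn{necklace} is a simplicial set
$\Delta^{n_0}\vee\dots\vee\Delta^{n_k}$ in which the last vertex of each
simplex is identified with the first vertex of the next. The simplices are
its \dfn{beads}, and their first and last vertices are its \dfn{joints}. It
is a \dfn{spine} if all of its vertices are joints.

\subsection{The band of necklaces}
Fix $n$, and let $Q$ be the set of necklaces inside $\Delta^{n+1}$ which run
from $0$ to $n+1$. We record such a necklace as a pair $x=(J,V)$ with
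$J\subseteq V\subseteq\{1,\dots,n\}$. Here $V$ is the set of its vertices
other than the two ends, and $J$ is the set of joints among these. Thus each
$i\in\{1,\dots,n\}$ is in one of three states: it is a \emph{joint}
($i\in J$), it is \emph{absent} ($i\notin V$), or it is \emph{free}. Order
$Q$ by inclusion of necklaces, so that
\[ (J',V')\le(J,V)\iff J\subseteq J'\text{ and }V'\subseteq V. \]
Then $Q$ is the poset of faces of the $n$-cube, and the dimension of a face
is its number of free vertices. The vertices of the cube are the spines.

Define the product $xy$ as follows. If $i$ is not free in $x$, its state in
$xy$ is its state in $x$. Otherwise its state in $xy$ is its state in $y$.
This makes $Q$ into a band with identity $\Delta^{n+1}$, and
\[ xQ=\{x'\in Q: x'\le x\}. \]
So the right ideals of $Q$ are the subcomplexes of the cube. If $o$ is a
spine then $oQ=\{o\}$, and $xo$ is a spine for every $x$. In particular the
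one-point $Q$-set is contractible, which says that $BQ$ is contractible.

\begin{lemma}\label{le:ideal}
Let $K$ be a right ideal of $Q$. The functor from $\el K$ to the poset $K$
which is the identity on objects is a weak equivalence.
\end{lemma}

\begin{proof}
The comma category over $x$ is $\el(xQ)$, and this is contractible because
$x$ is idempotent.
\end{proof}

The necklaces lying in a simplicial subset $S\subseteq\Delta^{n+1}$ form a
right ideal. By \cite[\S4]{DS}, the corresponding cubical complex is the
mapping space $\jC(S)(0,n+1)$. We need the following instance. Let $P$ be a
partial order on $\{1,\dots,n\}$ which is contained in the usual order, and
let $S$ be the union of the simplices $\{0\}\cup\sigma$ and
$\sigma\cup\{n+1\}$, for all chains $\sigma$ of $P$. The necklaces in $S$
form the right ideal
\[ K_P=\{(J,V): J\ne\emptyset\text{ and $V$ is a chain of $P$}\}. \]

\begin{lemma}\label{le:last}
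The functor $\lambda\colon K_P^{\op}\to P$ given by $(J,V)\mapsto\max J$ is
a weak equivalence.
\end{lemma}

The proof is given in Appendix~\ref{se:app}.

\subsection{Necklaces of objects}
The next result turns a category into a monoid by stringing its objects
together. The argument resembles the comparison of necklaces with
``gadgets'' in \cite[\S5]{DS}.

\begin{prop}\label{pr:necklace}
Let $\cC$ be a finite category, and suppose that some object $v$ is a
retract of every object. Then $B\cC\simeq BM$ for a finite monoid $M$.
\end{prop}

\begin{proof}
List the objects as $x_1,\dots,x_k$. Choose arrows $r_i\colon x_i\to v$ and
$\alpha_i,\omega_i\colon v\to x_i$ with $r_i\alpha_i=r_i\omega_i=\id$; it is
permissible to take $\alpha_i=\omega_i$. Form the presheaf
\[ T=h_{x_1}\amalg_{h_v}h_{x_2}\amalg_{h_v}\cdots\amalg_{h_v}h_{x_k}, \]
where $\omega_i$ is identified with $\alpha_{i+1}$. The gluing maps are split
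monomorphisms and the pieces are contractible, so $T$ is contractible.

Each bead $h_{x_i}$ is a retract of $T$. The retraction is given by
$\alpha_ir_j$ on the $j$th bead for $j<i$, by the identity on the $i$th bead,
and by $\omega_ir_j$ on the $j$th bead for $j>i$. These maps agree on the
joints.

Let $\cD$ be the full subcategory of presheaves consisting of $T$ and the
representables. Lemma~\ref{le:full} applies to $\cC\to\cD$ because $T$ is
contractible. It applies to $\End(T)\to\cD$ because every object of $\cD$ is
a retract of $T$. So $B\cC\simeq B\End(T)$, and $\End(T)$ is finite.
\end{proof}

\section{The coning construction}\label{se:coning}

One can cone off a presheaf by freely adjoining a map from it to an object
$v$. In general this produces infinitely many new morphisms, since the new
arrows can be composed with each other indefinitely. In this section we give
a condition under which every such string reduces to one involving a single
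new arrow, and we check that the result has the expected homotopy type.

\medskip

Let $e\colon v\to v$ be an idempotent in a small category $\cC$, and put
\[ h(z)=e\,\cC(z,v),\qquad A(y)=\cC(v,y)e,\qquad H=e\,\cC(v,v)e. \]
An \dfn{admissible presheaf} is a presheaf $D$, containing $h$ as a
subpresheaf, such that $D(v)e\subseteq h(v)$. It follows that $D(v)e=H$.
Write $D^\circ(z)=D(z)\setminus h(z)$.

Given such a $D$, we define a category $\cC[D]$ with the same objects as
$\cC$, and with
\[ \cC[D](z,y)=\cC(z,y)\amalg\bigl(A(y)\times D^\circ(z)\bigr). \]
For $a\in A(y)$ and $d\in D(z)$, let $a\cdot d$ denote the pair $(a,d)$ if
$d\in D^\circ(z)$, and the composite $ad\in\cC(z,y)$ if $d\in h(z)$.
Composition extends that of $\cC$ by the following rules, in which $g$
denotes an arrow of $\cC$:
\[
g\circ(a\cdot d)=(ga)\cdot d,\qquad (a\cdot d)\circ g=a\cdot(dg),\qquad
(a'\cdot d')\circ(a\cdot d)=\bigl(a'(d'a)\bigr)\cdot d.
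\]
The last rule makes sense because $d'a\in D(v)e=H$.

\begin{lemma}\label{le:assoc}
These rules make $\cC[D]$ into a category.
\end{lemma}

The verification is in Appendix~\ref{se:app}. Note that $\cC[D]$ is finite if
$\cC$ and $D$ are, and that it is a monoid if $\cC$ is.

\begin{prop}\label{pr:cone}
The space $B(\cC[D])$ is homotopy equivalent, under $B\cC$, to the mapping
cone of $D_{h\cC}\to B\cC$.
\end{prop}

\begin{proof}
Write $\cC'=\cC[D]$ and $h'(z)=e\,\cC'(z,v)$, so that
\[ h'(z)=h(z)\amalg\bigl(H\times D^\circ(z)\bigr). \]
The assignment $d\mapsto e\cdot d$ is a map $D\to h'$ of presheaves on $\cC$.
In the notation of \ref{ss:bar}, it gives a commutative square of simplicial
presheaves on $\cC'$:
\[
\begin{array}{ccc}
LD&\longrightarrow&L(*)\\
\big\downarrow&&\big\downarrow\\
h'&\longrightarrow&*.
\end{array}
\]
We claim that this is a homotopy pushout at each object $z$.

As a functor on $\cC$, the set $\cC'(z,-)$ is the disjoint union of
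$\cC(z,-)$ and one copy of $A$ for each element of $D^\circ(z)$. Therefore
\[ LF(z)\simeq F(z)\amalg\bigl(F(v)e\times D^\circ(z)\bigr), \]
naturally in $F$. In particular,
\[
LD(z)\simeq h(z)\amalg D^\circ(z)\amalg\bigl(H\times D^\circ(z)\bigr),
\qquad L(*)(z)\simeq *\amalg D^\circ(z).
\]
The map to $h'(z)$ is the identity on the first and third summands, and it
sends an element $d$ of the second summand to $(e,d)$. The map to $L(*)(z)$
sends the first two summands to $*$, and sends $(\eta,d)$ to $d$.

The homotopy pushout is thus a graph, with one edge for each element of the
three summands. The edges from the first and third summands connect each
vertex in $h'(z)$ to exactly one vertex in $*\amalg D^\circ(z)$. After
contracting them, what remains is one edge from $*$ to $d$ for each
$d\in D^\circ(z)$. So the graph is a tree, and the claim holds.

Now take homotopy colimits over $\cC'$. The top row becomes
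$D_{h\cC}\to B\cC$. The presheaf $h'$ is a retract of a representable, so the
bottom row becomes $*\to B\cC'$.
\end{proof}

\begin{ex}
Let $Q$ be the band of necklaces in $\Delta^2$. It consists of the identity
and two spines $o$ and $o'$. Take $e=o$, and let $D$ be the quotient of $Q$
in which $o$ and $o'$ are identified. Then $D$ is admissible and
$D_{hQ}\simeq S^1$, so $B(Q[D])\simeq S^2$. The monoid $Q[D]$ is the
five-element band of \cite{F}.
\end{ex}

\section{Attaching cells to a finite monoid}

We now prove Theorems~\ref{th:cone} and~\ref{th:band}. The first task is to
realize a given map into $BM$ by a finite set with an action of $Q\times M$.
The second is to make this set admissible without changing its homotopy type.

\medskip

Fix $f\colon W\to BM$ as in Theorem~\ref{th:cone}, and an idempotent $e\in M$
such that $H=eMe$ is a group. We may assume that $W$ is a finite simplicial
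complex. By simplicial approximation \cite{K}, the homotopy class of $f$ is
represented by a simplicial map from an iterated barycentric subdivision of
$W$ to the nerve of $M$. Such a subdivision is the nerve of a finite poset
$P$, so the map is a functor $P\to M$. Number the elements of $P$ compatibly
with its order, and let $K=K_P\subseteq Q$. Composing with $\lambda$ gives a
functor
\[ \phi\colon K^{\op}\to M, \]
and $\Cone(B\phi)\simeq\Cone(f)$ by Lemma~\ref{le:last}. We write
$\phi(x,x')$ for the value of $\phi$ on a relation $x'\le x$. Thus
$\phi(x,x)=1$ and $\phi(x,x'')=\phi(x',x'')\phi(x,x')$.

Put $\epsilon_x=e$ if $x$ is a spine, and $\epsilon_x=1$ otherwise. Spines are
minimal in $K$, so replacing $\phi(x,x')$ by $\epsilon_{x'}\phi(x,x')$ for all
$x'<x$ gives another functor. The $\epsilon_x$ form a natural transformation
from the old functor to the new one. We may therefore assume that
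\[ \phi(x,x')\in eM\quad\text{whenever $x'<x$ and $x'$ is a spine.} \]

Let $R=Q\times M$. Define a finite right $R$-set by
\[
E=\{(x,m): x\in K,\ m\in\epsilon_xM\},\qquad
(x,m)(q,n)=\bigl(xq,\ \phi(x,xq)\,mn\bigr).
\]
Our assumption ensures that the right-hand side lies in $E$, and the
functoriality of $\phi$ shows that this is an action.

\begin{lemma}\label{le:pi}
The functor $\pi\colon\el E\to K$ given by $(x,m)\mapsto x$ is a weak
equivalence.
\end{lemma}

\begin{proof}
For a right ideal $K'\subseteq K$, let $E'$ be the part of $E$ lying over
$K'$. We show that $\el E'\to K'$ is a weak equivalence, by induction on the
size of $K'$. The empty case is trivial. Otherwise choose a maximal element
$x$ of $K'$, and let $E''$ be the part of $E$ over $K''=K'\setminus\{x\}$.
There is a pushout of $R$-sets
\[
\begin{array}{ccc}
K_{<x}\times\epsilon_xM&\longrightarrow&E''\\
\big\downarrow&&\big\downarrow\\
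K_{\le x}\times\epsilon_xM&\longrightarrow&E'.
\end{array}
\]
Here the sets on the left have the product action, the vertical maps are
inclusions, and the horizontal maps are
$(x',m)\mapsto(x',\phi(x,x')m)$.

After taking homotopy orbits, this square maps by projection on the first
coordinate to the pushout square
\[ BK'=BK_{\le x}\cup_{BK_{<x}}BK''. \]
The projection is a weak equivalence for the two sets on the left, by
Lemma~\ref{le:ideal} and the contractibility of $\epsilon_xM$. It is one for
$E''$ by induction. Hence it is one for $E'$.
\end{proof}

\begin{prop}\label{pr:realize}
The mapping cone of $E_{hR}\to BR$ is homotopy equivalent to $\Cone(f)$.
\end{prop}

\begin{proof}
Since $BQ$ is contractible, we may replace $BR$ by $BM$. Define a functor
$\el E\to\Tw M$ which sends $(x,m)$ to $m$, and which sends the arrow
$(x,m)(q,n)\to(x,m)$ to $(\phi(x,xq),n)$. Its composite with $\Tw M\to M$ is
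the structure map. Its composite with $\Tw M\to M^{\op}$ is
$\phi^{\op}\pi$. Both projections are weak equivalences, so the two composites
have equivalent mapping cones. By Lemma~\ref{le:pi} the second cone is
equivalent to $\Cone(B\phi^{\op})$, which is homeomorphic to $\Cone(B\phi)$.
\end{proof}

Choose a spine $o\in Q$, and let $\bar e=(o,e)\in R$. Then $h=\bar eR$ is the
set $eM$, on which $Q$ acts trivially.

\begin{prop}\label{pr:admissible}
There is a finite $R$-set $D$, admissible with respect to $\bar e$, and a map
$E\to D$ which induces a homotopy equivalence $E_{hR}\to D_{hR}$.
\end{prop}

\begin{proof}
The cubical complex $K$ is connected, because $W$ is. Choose a spanning tree
$\tau$ in its $1$-skeleton. This is a right ideal of $Q$ containing every spine
in $K$, and it is a contractible $Q$-set by Lemma~\ref{le:ideal}. Put
\[ E_\tau=\{(x,m):x\in\tau,\ m\in eM\}. \]
This is an $R$-subset of $E$. It contains $E\bar e$, since $xo$ is always a
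spine.

If $x$ is an edge of $\tau$ and $w$ is one of its endpoints, then
$\phi(x,w)e\in H$. As $H$ is a group and $\tau$ is a tree, we can work outward
from one vertex to choose elements $g_x\in H$, for all $x\in\tau$, such that
\[ g_x=g_w\,\phi(x,w)\,e \]
for every such pair. Then $(x,m)\mapsto(x,g_xm)$ is an isomorphism of $R$-sets
from $E_\tau$ to $\tau\times eM$ with the product action. It follows that
$E_\tau$ is contractible, and projection to $eM$ gives a map $E_\tau\to h$.

Define $D=E\amalg_{E_\tau}h$. This is a pushout along a monomorphism, so $D$
contains $h$. Both $E_\tau$ and $h$ are contractible, so $E_{hR}\to D_{hR}$ is
a homotopy equivalence. Finally, $D\bar e\subseteq h$ because
$E\bar e\subseteq E_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cone}]
Let $M'=R[D]$. This is a finite monoid, and Propositions~\ref{pr:cone},
\ref{pr:realize} and~\ref{pr:admissible} give $BM'\simeq\Cone(f)$.

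Suppose that $M$ is a band. Then $R$ is a band and the group $eMe$ is trivial,
so $\bar eR\bar e=\{\bar e\}$. For a new element $a\cdot d$ of $M'$ we have
$da\in\bar eR\bar e$, and therefore
\[ (a\cdot d)^2=\bigl(a(da)\bigr)\cdot d=(a\bar e)\cdot d=a\cdot d. \]
So $M'$ is a band.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:band}]
A simply connected finite complex is homotopy equivalent to a finite complex
with one $0$-cell and no $1$-cells \cite[Proposition 4C.1]{H}. Such a complex is
built from a point by coning off finitely many maps from connected spheres.
Starting with the trivial monoid, Theorem~\ref{th:cone} realizes it by a finite
band. This proves the ``if'' statements in (a) and (b).

Conversely, let $M$ be a finite band. By Lemma~\ref{le:group}, $BM$ is simply
connected. We use Nico's theorem (\cite{N}, see also \cite[Chapter 16]{St1}): if
$M$ is a finite regular monoid with $r$ principal ideals, and the characteristic
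of a field $k$ divides the order of no subgroup of $M$, then $kM$ has global
dimension at most $2r$. A band is regular and has only trivial subgroups, so
\[ H_i(BM;k)=\operatorname{Tor}_i^{kM}(k,k)=0 \]
for all $i>2r$ and all fields $k$. The integral homology of $BM$ is finitely
generated in each degree, so it also vanishes above degree $2r$. Hence $BM$ is
homotopy equivalent to a finite complex, again by \cite[Proposition 4C.1]{H}.

Finally, suppose that $X$ is a finite complex and $X\simeq BM$ with $M$ a finite
monoid. Lemma~\ref{le:group} provides a finite group $H$ and a map $BH\to X$
which is surjective on $\pi_1$. Miller's theorem \cite[Theorem A]{Mi} says that
every map from the classifying space of a finite group to a connected finite
complex is null-homotopic. So $\pi_1X$ is trivial.
\end{proof}

\section{From finite categories to finite monoids}

In this section we prove Theorem~\ref{th:cat}. We first enlarge the category so
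that Proposition~\ref{pr:necklace} applies. This introduces unwanted cells, which
are then cancelled using Theorem~\ref{th:cone}.

\subsection{Adding a source}
Let $H$ be a group, and let $F$ be a functor from $\cC$ to right $H$-sets. We can
adjoin to $\cC$ a new object with endomorphism group $H$, which receives no arrows
from $\cC$, and whose set of arrows to $y$ is $F(y)$. The classifying space of the
result is the double mapping cylinder of
\[ BH\longleftarrow Y_F\longrightarrow B\cC, \]
where $Y_F$ is the homotopy colimit of $F$ over $H^{\op}\times\cC$. To see this,
map the nerve to $\Delta^1$ and take the preimage of the midpoint.

There are two cases that we need. If $F=\cC(x,-)\times H$, then $Y_F$ is
contractible. If $F=\cC(x,-)$ and $H$ acts through automorphisms of $x$, then
$Y_F\simeq BH$, and its map to $B\cC$ is induced by $H\to\Aut(x)$.

\begin{prop}\label{pr:enlarge}
Let $\cC$ be a connected finite category in which $\Aut(x_0)\to\pi_1(B\cC,x_0)$ is
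surjective for some $x_0$. Then there is a finite category $\cC_2$ containing $\cC$
such that
\begin{enumerate}
\item[(a)] some object of $\cC_2$ is a retract of every object;
\item[(b)] up to homotopy equivalence under $B\cC$, the space $B\cC_2$ is obtained
by attaching finitely many cells of dimensions $1$ and $2$ to $B\cC$;
\item[(c)] $\pi_1B\cC\to\pi_1B\cC_2$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H=\Aut(x_0)$. Take the disjoint union of $\cC$ with a one-object category
$\{w\}$ having endomorphism group $H$. Add a source with group $H$, using the
functor which is $\cC(x_0,-)$ on $\cC$ and $H$ on $w$. Call the result $\cC_0$.
Then $B\cC_0$ is equivalent to the mapping cylinder of $BH\to B\cC$, so
$\cC\to\cC_0$ is a weak equivalence. There are no arrows from $w$ to other objects,
and $\Aut(w)=H$ surjects onto $G=\pi_1B\cC_0$.

Next add a source $v$ with group $H$ to $\cC_0$, using
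\[ F(y)=\cC_0(w,y)\amalg\coprod_{x\in\cC_0}\cC_0(x,y)\times H. \]
Call the result $\cC_1$. Up to homotopy, $B\cC_1$ is $B\cC_0$ with finitely many
$1$-cells attached. Each $\cC_1(v,y)=F(y)$ is a nonempty free $H$-set.

Choose a functor $\kappa\colon\cC_0\to G$ which induces an isomorphism on $\pi_1$.
Its restriction to $H=\Aut(w)$ is surjective. Extend $\kappa$ to $\cC_1$ by using
this same homomorphism on $\End(v)$, the given values on $\cC_0(w,y)$, and
$\kappa(g,\eta)=\kappa(g)\kappa(\eta)$ on the remaining arrows. By freeness and
surjectivity, for each $y\in\cC_0$ there is a map of right $H$-sets
\[ \rho_y\colon\cC_1(v,y)\to H\qquad\text{with}\qquad\kappa\rho_y=\kappa. \]

The arrows with source $v$ form a subpresheaf $U_y\subseteq h_y$. It is a nonempty
disjoint union of copies of $h_v$, and $\rho_y$ is a map $U_y\to h_v$. Let $D$ be
the pushout of
\[
\coprod_{y\in\cC_0}h_y\longleftarrow\coprod_{y\in\cC_0}U_y\longrightarrow h_v.
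\]
Then $D$ is finite, it is admissible with respect to $\id_v$, and all of its values
are nonempty. Moreover $D_{h\cC_1}$ is homotopy equivalent to a connected finite
graph. Put $\cC_2=\cC_1[D]$. Proposition~\ref{pr:cone} gives (b).

In $\cC_2$ every object has arrows both to and from $v$, and $\End(v)$ is still the
group $H$. So for each $y$ we can choose $a_y\colon v\to y$ and $r_y\colon y\to v$
with $r_ya_y=\id$. This is (a).

In the fundamental groupoid of $B\cC_2$, an arrow $g\colon x\to y$ equals
$a_y(r_yga_x)a_x^{-1}$. Hence $\pi_1(B\cC_2,v)$ is a quotient of $\End(v)$. The arrow
$v\to w$ corresponding to $\id_w$ conjugates $\End(v)$ to $\Aut(w)$, so
$G\to\pi_1B\cC_2$ is surjective. For injectivity, note that $\kappa\rho_y=\kappa$
allows $\kappa$ to descend to a function on $D$ satisfying
$\kappa(dg)=\kappa(d)\kappa(g)$. The formula $\kappa(a\cdot d)=\kappa(a)\kappa(d)$
then extends $\kappa$ to a functor $\cC_2\to G$. This proves (c).
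\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cat}]
The condition is necessary by Lemma~\ref{le:group}. Conversely, suppose that $\cC$
satisfies it, and write $X=B\cC$ and $G=\pi_1X$. By Propositions~\ref{pr:enlarge}
and~\ref{pr:necklace}, there is a complex $X'$ with three properties. It is obtained
from $X$ by attaching finitely many $1$-cells and $2$-cells, the inclusion of $X$ is
an isomorphism on $\pi_1$, and $X'$ is equivalent to the classifying space of a
finite monoid.

The relative cellular chain complex of the universal covers is a map $C_2\to C_1$ of
finitely generated free $\mathbb{Z}G$-modules. It is surjective, since both covers
are simply connected. Let $X''$ be the wedge of $X'$ with one $2$-sphere for each
basis element of $C_1$. By Theorem~\ref{th:cone}, applied to constant maps from
$S^1$, the space $X''$ is also realized by a finite monoid.

The homology of the pair $(\widetilde{X}'',\widetilde X)$ is concentrated in degree
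$2$, where it is
\[ \ker(C_2\to C_1)\oplus C_1\cong C_2. \]
Since $H_1(\widetilde X)=0$, the group $\pi_2X''=H_2(\widetilde{X}'')$ surjects onto
this free module. Lifting a basis gives a map from a finite wedge of $2$-spheres $W$
to $X''$. The resulting map $X\vee W\to X''$ is an isomorphism on $\pi_1$ and on the
homology of universal covers, so it is a homotopy equivalence. Therefore
$\Cone(W\to X'')\simeq X$, and one more application of Theorem~\ref{th:cone}
completes the proof.
\end{proof}

\begin{cor}
The following spaces are homotopy equivalent to classifying spaces of finite monoids:
\begin{enumerate}
\item[(a)] every connected covering space of $BM$, for $M$ a finite monoid;
\item[(b)] the plus construction $BG^+$, for $G$ a finite perfect group.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $\cC$ and $H$ be as in Lemma~\ref{le:group}. The cover corresponding to
a subgroup $G'$ of the finite group $\pi_1B\cC$ is the classifying space of a finite
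category of elements. One of its objects has as automorphism group the preimage of
$G'$ in $H$, and this group surjects onto $G'$. So Theorem~\ref{th:cat} applies. For
(b), the space $BG^+$ is obtained from $BG$ by attaching finitely many $2$-cells and
$3$-cells, so Theorem~\ref{th:cone} applies.
\end{proof}

\appendix

\section{Postponed proofs}\label{se:app}

Two verifications remain.

\subsection{The last joint of a necklace}

\begin{proof}[Proof of Lemma~\ref{le:last}]
If $(J',V')\le(J,V)$ then $J\subseteq J'$, so $\lambda$ is indeed a functor. By
Quillen's Theorem~A it suffices to show, for each $p\in P$, that the poset
\[ K(p)=\{(J,V)\in K_P:\max J\le p\text{ in }P\} \]
is contractible. For $(J,V)\in K(p)$, let $V_p$ be the set of elements of $V$ which
are $\le p$ in $P$. Then $J\subseteq V_p$, and $V_p^+=V_p\cup\{p\}$ is a chain. We have
\[
(J,V)\ \ge\ (J,V_p)\ \le\ (J,V_p^+)\ \ge\ (J\cup\{p\},V_p^+)\ \le\
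(\{p\},V_p^+)\ \ge\ (\{p\},\{p\}).
\]
Each term defines an order-preserving map from $K(p)$ to itself. So the identity is
connected to a constant map by a zig-zag of natural transformations.
\end{proof}

\subsection{The category $\cC[D]$}

\begin{proof}[Proof of Lemma~\ref{le:assoc}]
We first check that the three rules remain valid when $d$ or $d'$ lies in $h$, so that
the arrow in question belongs to $\cC$. For the first two rules this is associativity
in $\cC$. For the third, if $d'\in h$ then the first rule gives
\[ (a'd')\circ(a\cdot d)=(a'd'a)\cdot d. \]
If $d\in h$ then the second rule gives $(a'\cdot d')\circ(ad)=a'\cdot\bigl((d'a)d\bigr)$.
Since $(d'a)d\in h$, this is the composite $a'(d'a)d$ in $\cC$, as required.

We may therefore apply the rules without distinguishing cases. The unit laws are
immediate, as is associativity for triples in which at most one arrow is new. For the
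remaining triples, both bracketings give the following values:
\begin{align*}
g\circ(a'\cdot d')\circ(a\cdot d)&=\bigl(ga'(d'a)\bigr)\cdot d,\\
(a'\cdot d')\circ g\circ(a\cdot d)&=\bigl(a'(d'ga)\bigr)\cdot d,\\
(a'\cdot d')\circ(a\cdot d)\circ g&=\bigl(a'(d'a)\bigr)\cdot(dg),\\
(a''\cdot d'')\circ(a'\cdot d')\circ(a\cdot d)&=\bigl(a''(d''a')(d'a)\bigr)\cdot d.
\qedhere
\end{align*}
\end{proof}

\end{document}
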